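\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introremark}{Remark}
\newtheorem*{introexample}{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
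\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ph}{\mathsf{Ph}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\title{Cocompactness and Co-wellpoweredness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gabriel and Ulmer proved that the opposite of a presentable category is always well-powered, but is presentable only for posets. We determine what becomes of these two theorems when colimits are missing. First, no nonzero triangulated category is well generated together with its opposite; no enhancement is assumed. Our main result is that all accessible categories are co-wellpowered if and only if there is a proper class of almost strongly compact cardinals. This solves a problem going back to Makkai--Par\'e and Ad\'amek--Rosick\'y. The same axiom is equivalent to the co-wellpoweredness of all accessible $\infty$-categories, and to a uniform version of the cosumpactness theorem of Gei\ss, P\"utzst\"uck and Ramzi.
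\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two classical theorems of Gabriel and Ulmer concern the opposite of a presentable category $\cC$. The first says that $\cC^\op$ is presentable only when $\cC$ is a poset (\cite[Satz 7.13]{GU}, \cite[Theorem 1.64]{AR}). The second says that $\cC$ is \emph{co-wellpowered}: each object has only a set of epimorphic quotients (\cite[\S7]{GU}, \cite[Theorem 1.58]{AR}). Gei\ss, P\"utzst\"uck and Ramzi \cite{GPR} recently extended the first theorem to $\infty$-categories by showing that cocompact objects are subterminal. They also found that a sharper form of their result is equivalent to the existence of a proper class of measurable cardinals.

These arguments depend on limits and colimits. Those are missing from the two standard variants of presentability, well generated triangulated categories and accessible categories. In a triangulated category epimorphisms split, so only the first theorem is in question. For accessible categories only the second one is, since Hilbert spaces and contractions form a self-dual accessible category \cite{MP}. We answer both questions, beginning with the triangulated one.

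\begin{introtheorem}[Theorem \ref{thm:triangulated}]\label{A}
Let $\cT$ be a well generated triangulated category.
\begin{enumerate}
\item If $\cT'$ is a triangulated category whose opposite is well generated, then every product-preserving exact functor $\cT\to\cT'$ is zero.
\item If $\cA$ is a presentable abelian category, then every cohomological functor $\cT^\op\to\cA$ taking products in $\cT$ to coproducts is zero.
\end{enumerate}
\end{introtheorem}

\begin{introexample}
Some hypothesis on $\cT$ is needed. If there are no measurable cardinals, then the theorem of \L o\'s on slender groups \cite[\S III.3]{EM} shows that the functor $\Hom(-,\Z)$ on the homotopy category of complexes of abelian groups takes products to direct sums.
\end{introexample}

Applying Theorem \ref{A} to the identity functor settles a question that goes back to Neeman's book.

\begin{introcorollary}\label{B}
If $\cT$ and $\cT^\op$ are both well generated, then $\cT=0$.
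\end{introcorollary}

For accessible categories the answer depends on set theory. Co-wellpoweredness of all accessible categories follows from a proper class of strongly compact cardinals, and implies a proper class of measurable cardinals (\cite[Chapter 6]{MP}, \cite[Example A.19]{AR}). The gap between these bounds is wide, and the exact strength is among the problems left open in \cite{AR}. Our main result determines it and relates it to cocompactness. For a regular cardinal $\theta$, call an object $X$ \emph{$\theta$-slender} if every map $X^\theta\to X$ factors through the projection to $X^\beta$ for some $\beta<\theta$. This is a weak form of $\theta$-cocompactness.

\begin{introtheorem}[Theorem \ref{thm:main}]\label{C}
The following are equivalent:
\begin{enumerate}
\item There is a proper class of almost strongly compact cardinals.
\item Every accessible $\infty$-category is co-wellpowered.
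\item Every accessible category is co-wellpowered.
\item Every finitely accessible category is co-wellpowered.
\item In any presentable $\infty$-category, an object which is $\theta$-slender for arbitrarily large regular cardinals $\theta$ is $(-1)$-truncated.
\end{enumerate}
\end{introtheorem}

\begin{introremark}
If ``arbitrarily large'' is replaced by ``all sufficiently large'' in (5), the arguments of \cite[\S6]{GPR} show that the resulting statement is equivalent to a proper class of measurable cardinals. That axiom, if consistent, does not imply (1). Indeed, square principles fail above an $\aleph_1$-strongly compact cardinal \cite{BM}, but they hold in the canonical inner model with a proper class of measurables \cite{SZ}.
\end{introremark}

The lower bound in Theorem \ref{C} comes from a single family of examples, and for each member of the family it is sharp.

\begin{introtheorem}[Theorem \ref{thm:local}]\label{D}
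For each infinite field $K$ there is a finitely accessible category $\cE_K$ which is co-wellpowered if and only if a $|K|^+$-strongly compact cardinal exists.
\end{introtheorem}

Sections \ref{sec:phantom} and \ref{sec:tails} prove Theorem \ref{A}, and the rest of the paper is independent of them. Section \ref{sec:slender} relates slenderness to large cardinals. The main construction is in Section \ref{sec:epis}, where a $\theta$-slender field is turned into a large epimorphism. We put a structure on the ordinal $\theta$ for which slenderness forces every embedding to be cofinal. Two cofinal embeddings agree at almost all points of countable cofinality, and a partition into stationary sets then makes them agree everywhere. Section \ref{sec:infty} proves the upper bound for $\infty$-categories.

\subsection*{Relation to previous work}

\begin{itemize}
\item Neeman proved Corollary \ref{B} for compactly generated $\cT$ \cite[Appendix E.1]{Nee}, and \cite{GPR} prove the corresponding statement for presentable stable $\infty$-categories. We follow the strategy of \cite{GPR}, which plays a supply of phantom maps against a nilpotence theorem. Their phantom maps are built from coherent cofiltered limits, which do not exist in a bare triangulated category. Ours are built from cones.

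\item The nilpotence theorem (Proposition \ref{prop:nilpotent}) is due to Muro and Ravent\'os \cite[Corollary 6.4.8]{MR}; see also \cite{Chr}. We include a short proof in the form we need.

\item The implication (1) $\Rightarrow$ (3) of Theorem \ref{C} is essentially due to Makkai and Par\'e \cite{MP}. Brooke-Taylor and Rosick\'y \cite{BTR} showed that almost strong compactness suffices for the related theorem on images of accessible functors. To the best of our knowledge, the converse implication and the $\infty$-categorical statement are new.

\item Boney and Unger \cite{BU} proved that (1) is equivalent to the tameness of all abstract elementary classes, and to the accessibility of powerful images of accessible functors. By Theorem \ref{C}, both statements follow from the co-wellpoweredness of finitely accessible categories.

\item The use of stationary partitions to control embeddings goes back to Solovay. We take from Goldberg \cite{Gol} the idea of using them to show that two embeddings agree. The use of fields to detect complete ultrafilters, and the proof of Proposition \ref{prop:slender}, follow \cite[\S6]{GPR}.
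\end{itemize}

\subsection*{Conventions \& Terminology}

\begin{itemize}
\item We work in ZFC and follow \cite{HTT} for $\infty$-categories. ``Presentable'' means ``locally presentable'' in the sense of \cite{AR}. We write $\cC^\lambda$ for the full subcategory of $\lambda$-compact objects.

\item An object $B$ is \emph{subinitial} if every $\map(B,C)$ is empty or contractible. A map $A\to B$ in $\cK$ is an \emph{epimorphism} if it is subinitial in $\cK_{A/}$. We call $\cK$ co-wellpowered if each $\cK_{A/}$ has only a set of subinitial objects up to equivalence. For ordinary categories these are the usual notions.

\item An ordinal is the set of its predecessors, and $X^I$ is the product of copies of $X$ indexed by $I$.

\item $\CAlg(K)$ is the ordinary category of commutative algebras over a field $K$.
\end{itemize}

\section{Phantom maps in triangulated categories}\label{sec:phantom}

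In this section, we recall well generated categories and prove the nilpotence theorem. Let $\cT$ be a triangulated category with small coproducts.

\begin{definition}
Given a set $\cG$ of objects closed under $\Sigma^{\pm1}$, call a map $f$ \emph{phantom} if $\Hom(G,f)=0$ for all $G\in\cG$. The category $\cT$ is \emph{well generated} if there are such a set $\cG$ and a regular cardinal $\kappa$ with the following properties.
\begin{enumerate}[(G1)]
\item If $\Hom(G,X)=0$ for all $G\in\cG$, then $X=0$.
\item Coproducts of phantom maps are phantom.
\item Every map from an object of $\cG$ to a coproduct factors through a coproduct of fewer than $\kappa$ of the summands.
\end{enumerate}
\end{definition}

This is Krause's characterization \cite{Kra} of Neeman's notion. Krause states (G2) for maps that are surjective on each $\Hom(G,-)$, which is the same condition after rotating triangles. A well generated category has small products by Brown representability \cite[Proposition 8.4.6]{Nee}.

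For the rest of this section and the next, $\cT$ is well generated, and $\cG$ and $\kappa$ are fixed. An \emph{ideal} is a class of maps closed under shifts and under composition with arbitrary maps on either side. Let $\Ph^n$ be the ideal of composites of $n$ phantom maps, and put $\Ph^\infty=\bigcap_{n\ge1}\Ph^n$. An ideal \emph{kills} an object $W$ if all of its members with source $W$ are zero. The objects killed by a given ideal are closed under shifts and coproducts.

\begin{lemma}\label{lem:extension}
Let $W'\to W\to W''\to\Sigma W'$ be a distinguished triangle, and let $\cI$ and $\cJ$ be ideals killing $W'$ and $W''$ respectively. Then $\psi\phi=0$ for all $\phi\colon W\to Y$ in $\cI$ and $\psi\colon Y\to Z$ in $\cJ$.
\end{lemma}
\begin{proof}
The restriction of $\phi$ to $W'$ vanishes, so $\phi$ factors through some $g\colon W''\to Y$. The map $\psi g$ lies in $\cJ$ and is therefore zero.
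\end{proof}

\begin{proposition}\label{prop:nilpotent}
Any composite of two maps in $\Ph^\infty$ is zero.
\end{proposition}
\begin{proof}
Fix an object $X$ and put $X_0=X$. Inductively choose triangles
\[
P_n\longrightarrow X_n\xrightarrow{\ t_n\ }X_{n+1}\longrightarrow\Sigma P_n
\]
in which $P_n$ is a coproduct of objects of $\cG$ and the first map is surjective on each $\Hom(G,-)$. Then $t_n$ is phantom, and $\Ph^1$ kills $P_n$. Let $W_n$ be a fiber of $X\to X_n$. We have $W_0=0$, and the octahedral axiom gives triangles $W_n\to W_{n+1}\to P_n\to\Sigma W_n$. By Lemma \ref{lem:extension} and induction, $\Ph^n$ kills $W_n$ for $n\geq1$. Hence $\Ph^\infty$ kills $W=\bigoplus_nW_n$, which is a fiber of the map $e\colon\bigoplus_nX\to\bigoplus_nX_n$.

Let $d$ and $d'$ be the endomorphisms $1-\mathrm{shift}$ of $\bigoplus_nX$ and $\bigoplus_nX_n$, so that $ed=d'e$. The map $d$ is a split monomorphism with cone $X$. The shift of $\bigoplus_nX_n$ is phantom by (G2). So $d'$ induces the identity on each $\Hom(G,-)$, and it is invertible by (G1). Thus $W$ is also a fiber of $ed$. The octahedral axiom for the composite $ed$ now gives a triangle
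\[
W\longrightarrow W\longrightarrow X\longrightarrow\Sigma W.
\]
Since $\Ph^\infty$ kills $W$ and $\Sigma W$, Lemma \ref{lem:extension} shows that any composite of two maps in $\Ph^\infty$ with source $X$ vanishes.
\end{proof}

\section{Tails and Theorem \ref{A}}\label{sec:tails}

In this section, we construct phantom maps that are detected by every cocompact functor. For ordinals $\beta<\lambda$, let $i_\beta\colon X^\beta\to X^\lambda$ denote extension by zero.

\begin{definition}
A cohomological functor $H\colon\cT^\op\to\cA$ to an abelian category is \emph{cocompact} if it has the following two properties.
\begin{enumerate}[(C1)]
\item For all sufficiently large regular $\lambda$ and all $X$, the maps $H(i_\beta)\colon H(X^\lambda)\to H(X^\beta)$ for $\beta<\lambda$ are jointly monomorphic.
\item If $(f_n)_{n\in\N}$ are maps with $H(f_n)=0$, then $H(\prod_nf_n)=0$.
\end{enumerate}
A map $u$ in $\cT$ is \emph{$H$-faithful} if $H(u)$ is a monomorphism.
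\end{definition}

The $H$-faithful maps are closed under composition. In a triangle $Y\xrightarrow{u}X\xrightarrow{r}Z\to\Sigma Y$, the map $u$ is $H$-faithful exactly when $H(r)=0$.

\begin{example}\label{ex:functor}
Let $F\colon\cT\to\cT'$ be exact and product-preserving, and let $\cS$ be a set of objects satisfying (G2) and (G3) in $(\cT')^\op$. Then
\[
H=\bigl(\Hom(F-,S)\bigr)_{S\in\cS}\colon\cT^\op\longrightarrow\Ab^{\cS}
\]
is cocompact. Indeed, (C2) follows from (G2). For large regular $\lambda$, condition (G3) says that each $g\colon(FX)^\lambda\to S$ is a projection to some $(FX)^\beta$ followed by a map $h$. Necessarily $h=g\,i_\beta$, and (C1) follows.
\end{example}

\begin{example}\label{ex:sums}
Suppose that $\cA$ is presentable and that $H$ takes products to coproducts. Then (C2) is clear. The map $H(i_\beta)$ is the projection $\bigoplus_\lambda HX\to\bigoplus_\beta HX$. If $\cA$ is $\lambda$-presentable, then each map from a $\lambda$-compact object to $\bigoplus_\lambda HX$ factors through some summand $\bigoplus_\beta HX$, on which this projection is the identity. So (C1) holds as well.
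\end{example}

\begin{proposition}\label{prop:tail}
Let $H$ be cocompact. Every object $X$ receives an $H$-faithful phantom map.
\end{proposition}
\begin{proof}
Choose a regular $\lambda\ge\kappa$ as in (C1). Form triangles
\[
\bigoplus_{\beta<\lambda}X^\beta\xrightarrow{(i_\beta)}X^\lambda\xrightarrow{\ q\ }Z\longrightarrow
\qquad\text{and}\qquad
Y\xrightarrow{\ u\ }X\xrightarrow{\ q\Delta\ }Z\longrightarrow,
\]
where $\Delta\colon X\to X^\lambda$ is the diagonal. Since $q\,i_\beta=0$ for all $\beta$, condition (C1) gives $H(q)=0$. Hence $u$ is $H$-faithful.

Let $G\in\cG$, and let $a\colon G\to X$ be a map which factors through $u$. Then $q\Delta a=0$, so $\Delta a$ lifts to $\bigoplus_\beta X^\beta$. By (G3) and the regularity of $\lambda$, the lift factors through $\bigoplus_{\beta\le\gamma}X^\beta$ for some $\gamma<\lambda$. The coordinate of $\Delta a$ with index $\gamma$ is therefore zero. That coordinate is $a$, so $u$ is phantom.
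\end{proof}

\begin{proposition}\label{prop:infty-tail}
Let $H$ be cocompact. Every object $X$ receives an $H$-faithful map lying in $\Ph^\infty$.
\end{proposition}
\begin{proof}
Iterating Proposition \ref{prop:tail} gives $H$-faithful maps $u_n\colon Y_n\to X$ in $\Ph^n$ for all $n\geq1$. Let $r_n\colon X\to Z_n$ be a cone of $u_n$, so that $H(r_n)=0$. The map $r=(r_n)\colon X\to\prod_nZ_n$ factors through $\prod_nr_n$, so $H(r)=0$ by (C2). Thus a fiber $u\colon Y\to X$ of $r$ is $H$-faithful. Since $r_nu=0$, the map $u$ factors through every $u_n$, and so it lies in $\Ph^\infty$.
\end{proof}

\begin{theorem}\label{thm:triangulated}
Every cocompact functor on a well generated triangulated category is zero. In particular, Theorem \ref{A} holds.
\end{theorem}
\begin{proof}
Given $X$, apply Proposition \ref{prop:infty-tail} twice to obtain $H$-faithful maps $Y'\to Y\to X$ in $\Ph^\infty$. Their composite is $H$-faithful, and it is zero by Proposition \ref{prop:nilpotent}. Hence $HX=0$.

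Part (2) of Theorem \ref{A} follows from Example \ref{ex:sums}. For part (1), take $\cS$ in Example \ref{ex:functor} to satisfy (G1)--(G3) in $(\cT')^\op$. Then $\Hom(FX,S)=0$ for all $S\in\cS$, so $FX=0$.
\end{proof}

\begin{remark}
Taking $F=\id$ in Example \ref{ex:functor} shows that any set of objects satisfying (G2) and (G3) in $\cT^\op$ consists of zero objects, whether or not it cogenerates.
\end{remark}

\section{Slender objects and strongly compact cardinals}\label{sec:slender}

In this section, we introduce the large cardinals in Theorem \ref{C} and compare them with slenderness. A filter is \emph{$\delta$-complete} if it is closed under intersections of fewer than $\delta$ members.

\begin{definition}
Let $\delta\le\mu$ be uncountable cardinals. We call $\mu$ \emph{$\delta$-strongly compact} if every proper $\mu$-complete filter, on any set, extends to a $\delta$-complete ultrafilter. An uncountable limit cardinal $\mu$ is \emph{almost strongly compact} if it is $\delta$-strongly compact for all uncountable $\delta<\mu$.
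\end{definition}

\begin{observation}\label{obs:class}
A cardinal above a $\delta$-strongly compact cardinal is again $\delta$-strongly compact, so we may always take such cardinals to be regular. It also follows that there is a proper class of almost strongly compact cardinals if and only if a $\delta$-strongly compact cardinal exists for every uncountable $\delta$. For the nontrivial direction, start from any infinite $\mu_0$, choose $\mu_{n+1}$ to be $\mu_n^+$-strongly compact, and take the supremum.
\end{observation}

On a $\mu$-directed poset $S$, the tails $\{s\mid s\ge t\}$ generate a proper $\mu$-complete filter. If $\mu$ is $\delta$-strongly compact, then some $\delta$-complete ultrafilter on $S$ contains all tails. When $S$ is a regular cardinal, an ultrafilter containing all tails is called \emph{uniform}. We need the following converse, which is Ketonen's theorem \cite{Ket} in the form given in \cite{Usu}.

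\begin{theorem}[Ketonen]\label{thm:ketonen}
Let $\delta\le\mu$ be uncountable cardinals. If every regular $\theta\ge\mu$ carries a uniform $\delta$-complete ultrafilter, then $\mu$ is $\delta$-strongly compact.
\end{theorem}

\begin{lemma}\label{lem:field}
Let $K$ be an infinite field and $\theta$ a regular cardinal. If $K\in\CAlg(K)$ is not $\theta$-slender, then $\theta$ carries a uniform $|K|^+$-complete ultrafilter.
\end{lemma}
\begin{proof}
Let $\phi\colon K^\theta\to K$ factor through no projection to $K^\beta$ with $\beta<\theta$. The sets $U\subseteq\theta$ with $\phi(1_U)=1$ form an ultrafilter $\cU$. The kernel of the projection to $K^\beta$ is generated by $1_{\theta\setminus\beta}$, so $\cU$ is uniform.

Let $f\in K^\theta$ and $a=\phi(f)$. The indicator function of $\{f\ne a\}$ is a multiple of $f-a$, so $\phi$ sends it to zero. Thus $f$ is constant on a member of $\cU$. In other words, every partition of $\theta$ into at most $|K|$ pieces has a piece in $\cU$, which means that $\cU$ is $|K|^+$-complete.
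\end{proof}

For an ultrafilter $\cU$ on $S$ and objects $X_s$ of a presentable $\infty$-category, we write
\[
\prod\nolimits_{\cU}X_s=\colim_{U\in\cU^\op}\prod_{s\in U}X_s,
\]
and $X^S/\cU$ when all $X_s$ equal $X$. If $\cU$ is $\lambda$-complete, then $\cU^\op$ is $\lambda$-filtered, so $\map(Y,-)$ preserves this ultraproduct for every $\lambda$-compact $Y$. Homotopy sets of anima commute with ultraproducts, because they commute with products and filtered colimits.

\begin{proposition}\label{prop:slender}
Statement (1) of Theorem \ref{C} implies statement (5).
\end{proposition}
\begin{proof}
Let $X$ be an object of a $\lambda$-presentable $\infty$-category $\cC$. Choose an uncountable regular $\delta\ge\lambda$ exceeding the size of every homotopy set of $\map(Y,X)$ for all $Y\in\cC^\lambda$, and let $\mu$ be $\delta$-strongly compact. Suppose that $X$ is $\theta$-slender for some regular $\theta\ge\mu$, and let $\cU$ be a uniform $\delta$-complete ultrafilter on $\theta$.

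A function from $\theta$ to a set of size less than $\delta$ is constant on a member of $\cU$. Testing against $\cC^\lambda$, we find that the diagonal $X\to X^\theta/\cU$ is an equivalence. This gives a map $f\colon X^\theta\to X$ with $f\Delta\simeq\id$ which factors through every projection to $X^{\theta\setminus\beta}$. By slenderness, $f$ also factors through some $X^\beta$.

Given $a,b\colon Y\to X$, let $m\colon Y\to X^\theta$ be $a$ on the coordinates below $\beta$ and $b$ on the others. Then
\[
a\simeq f\Delta a\simeq fm\simeq f\Delta b\simeq b.
\]
So $\map(Y,X)$ is empty or connected for every $Y$. Applying this to the objects $S^n\otimes Y$ shows that it is empty or contractible.
\end{proof}

\section{Large epimorphisms}\label{sec:epis}

In this section, we prove Theorem \ref{D}. Fix an infinite field $K$.

\begin{definition}\label{def:E}
An object of $\cE_K$ consists, for each $n\in\N$, of a possibly empty linearly ordered set $O_n$, a nonzero commutative $K$-algebra $R_n$, and functions
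\begin{gather*}
\ev\colon O_n\times R_n\to K,\qquad e\colon O_n\to R_n,\qquad p\colon O_{n+1}\to R_n,\\
c\colon O_n\to O_n,\qquad \ell_m\colon O_n\to O_n\quad(m\in\N).
\end{gather*}
We require the following for all $x,y\in O_n$.
\begin{enumerate}[(E1)]
\item The function $\ev(x,-)\colon R_n\to K$ is a homomorphism of $K$-algebras.
\item We have $\ev(x,e(y))=1$ if $x<y$, and $\ev(x,e(y))=0$ otherwise.
\item We have $x<y$ if and only if $x<\ell_m(y)$ for some $m$.
\end{enumerate}
A morphism consists of strictly increasing maps $O_n\to O_n'$ and injective $K$-algebra maps $R_n\to R_n'$ which preserve the values of $\ev$ and commute with $e$, $p$, $c$ and all $\ell_m$.
\end{definition}

\begin{lemma}\label{lem:accessible}
The category $\cE_K$ is finitely accessible and has an initial object.
\end{lemma}
\begin{proof}
Axioms (E1)--(E3) pass to substructures and to directed unions, and all morphisms are embeddings. So directed colimits exist and are unions. A morphism from a finitely generated structure to a directed union lands in one of the stages, so finitely generated structures are compact. They have cardinality at most $|K|$, and every object is the directed union of its finitely generated substructures. The initial object has $O_n=\emptyset$ and $R_n=K$.
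\end{proof}

We use one fact about stationary sets. For an uncountable regular $\theta$, the ordinals below $\theta$ of cofinality $\omega$ can be partitioned into $\theta$ stationary sets \cite[Theorem 8.10]{Jech}.

\begin{definition}\label{def:B}
Let $\theta_0<\theta_1<\cdots$ be uncountable regular cardinals with $\theta_{n+1}\ge|K|^{\theta_n}$. We define an object $B\in\cE_K$ as follows.
\begin{itemize}
\item Put $O_n=\theta_n$ and $R_n=K^{\theta_n}$. Let $\ev$ be evaluation, and let $e(\xi)$ be the indicator function of $\{\eta\mid\eta<\xi\}$.
\item If $\xi$ has cofinality $\omega$, let $(\ell_m(\xi))_m$ be a sequence of smaller ordinals which is cofinal in $\xi$. Otherwise put $\ell_m(\xi)=\xi$.
\item Choose $c\colon\theta_n\to\theta_n$ so that every fiber contains a stationary set of ordinals of cofinality $\omega$.
\item Choose $p\colon\theta_{n+1}\to K^{\theta_n}$ to be surjective.
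\end{itemize}
\end{definition}

Axioms (E1)--(E3) hold by construction. The next two lemmas control the morphisms out of $B$. We write $O_n(C)$ for the $n$-th linear order of an object $C$.

\begin{lemma}\label{lem:cofinal}
Suppose that $K$ is $\theta_n$-slender. For each morphism $j\colon B\to C$ and each $x\in O_n(C)$, there is $\xi<\theta_n$ with $x<j(\xi)$.
\end{lemma}
\begin{proof}
By (E1), the function $\phi=\ev(x,j(-))\colon K^{\theta_n}\to K$ is a map of $K$-algebras. By slenderness it factors through the projection to $K^\xi$ for some $\xi<\theta_n$. This projection sends $e(\xi)$ to $1$. Hence
\[
\ev\bigl(x,e(j(\xi))\bigr)=\phi(e(\xi))=1,
\]
and (E2) gives $x<j(\xi)$.
\end{proof}

\begin{lemma}\label{lem:agree}
Suppose that $K$ is $\theta_n$-slender. Then any two morphisms $j,k\colon B\to C$ agree on $O_n=\theta_n$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cofinal}, there is a function $h\colon\theta_n\to\theta_n$ such that
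\[
j(\eta)<k(h(\eta))\qquad\text{and}\qquad k(\eta)<j(h(\eta))
\]
for all $\eta$. Since $\theta_n$ is regular and uncountable, the ordinals $\xi<\theta_n$ that are closed under $h$ form a closed unbounded set $D$.

Let $\xi\in D$ have cofinality $\omega$. We claim that $j(\xi)=k(\xi)$. Suppose that $x\in O_n(C)$ satisfies $x<j(\xi)$. By (E3) in $C$, there is $m$ with $x<\ell_m(j(\xi))=j(\ell_m(\xi))$. As $\ell_m(\xi)<\xi$ and $\xi\in D$, we get
\[
x<j(\ell_m(\xi))<k\bigl(h(\ell_m(\xi))\bigr)<k(\xi).
\]
In particular $x\neq k(\xi)$, so $k(\xi)<j(\xi)$ is impossible. By symmetry $j(\xi)<k(\xi)$ is impossible too, and the claim follows.

Now let $\beta<\theta_n$ be arbitrary. By the choice of $c$, there is $\xi\in D$ of cofinality $\omega$ with $c(\xi)=\beta$. Then
\[
j(\beta)=c(j(\xi))=c(k(\xi))=k(\beta).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:subinitial}
If $K$ is $\theta_n$-slender for every $n$, then $B$ is subinitial in $\cE_K$.
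\end{proposition}
\begin{proof}
Two morphisms out of $B$ agree on every $O_n$ by Lemma \ref{lem:agree}. They commute with the surjections $p\colon O_{n+1}\to R_n$, so they also agree on every $R_n$.
\end{proof}

\begin{theorem}\label{thm:local}
For an infinite field $K$, the following are equivalent:
\begin{enumerate}[(a)]
\item The category $\cE_K$ is co-wellpowered.
\item The object $K\in\CAlg(K)$ is $\theta$-slender for only a set of regular cardinals $\theta$.
\item There is a $|K|^+$-strongly compact cardinal.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that (b) fails. Then we can choose the sequence in Definition \ref{def:B} so that $\theta_0$ is as large as we like and $K$ is $\theta_n$-slender for all $n$. By Proposition \ref{prop:subinitial}, the initial object has epimorphic quotients of arbitrarily large cardinality. This proves (a) $\Rightarrow$ (b). The implication (b) $\Rightarrow$ (c) is Lemma \ref{lem:field} together with Theorem \ref{thm:ketonen}.

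For (c) $\Rightarrow$ (a), fix an object $A$ and a regular $|K|^+$-strongly compact cardinal $\mu>|A|$. Let $A\subseteq M$ be an epimorphism and $b$ an element of $M$. The substructures of $M$ of size less than $\mu$ which contain $A$ and $b$ form a $\mu$-directed poset $S$. We claim that for some $s\in S$, every morphism $s\to M$ under $A$ fixes $b$.

Otherwise, choose morphisms $g_s\colon s\to M$ under $A$ with $g_s(b)\ne b$, and a $|K|^+$-complete ultrafilter $\cU$ on $S$ containing all tails. The ultrapower of the structure $M$ by $\cU$ is again an object of $\cE_K$. Indeed, by completeness $\ev$ takes values in $K^S/\cU=K$, and (E3) is preserved. Each $x\in M$ lies in $\cU$-almost all $s$, so $x\mapsto[g_s(x)]_s$ is a morphism from $M$ to this ultrapower. It agrees with the diagonal on $A$ but not at $b$, which is a contradiction.

By the claim, $b$ is determined by the isomorphism type of the pair $(s,b)$ under $A$. There is only a set of such types, independent of $M$. This bounds the cardinality of $M$.
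\end{proof}

\section{Accessible \texorpdfstring{$\infty$}{infinity}-categories and Theorem \ref{C}}\label{sec:infty}

In this section, we prove the upper bound for $\infty$-categories. The counting argument above needs an addition. It only bounds sets of free homotopy classes, and these do not bound homotopy groups: there are arbitrarily large groups with two conjugacy classes. We therefore use two large cardinals, one to make a base point rigid and one to count.

\begin{lemma}\label{lem:ultrapowers}
Let $\cK$ be an accessible $\infty$-category. There are a small $\infty$-category $\cD$, a full embedding of $\cK$ in the presheaf $\infty$-category $\cP=\cP(\cD)$, and an uncountable regular cardinal $\delta$, such that $\cK$ is closed in $\cP$ under ultrapowers by $\delta$-complete ultrafilters.
\end{lemma}
\begin{proof}
Write $\cK\simeq\Ind_\kappa(\cD)$, and let $y\colon\cD\to\cP$ be the Yoneda embedding. A presheaf $F$ lies in $\cK$ if and only if $\cD_{/F}$ is $\kappa$-filtered \cite[Corollary 5.3.5.4]{HTT}. For a $\kappa$-small diagram $q$ in $\cD$, let $W_q\in\cP^\kappa$ be the colimit of $yq$. The condition says that each map $W_q\to F$ factors through some map $W_q\to y(d)$. Choose an uncountable regular $\delta\ge\kappa$ which exceeds, for all $q$, the number of equivalence classes of maps $W_q\to y(d)$ with $d\in\cD$.

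Let $B\in\cK$, and let $\cU$ be a $\delta$-complete ultrafilter on $S$. A map $W_q\to B^S/\cU$ lifts to $B^U$ for some $U\in\cU$. Each component of the lift factors through some $W_q\to y(d)$. After shrinking $U$, we may assume that this is the same map for all components. Then the original map factors through it too.
\end{proof}

We keep the notation of Lemma \ref{lem:ultrapowers} for the next two propositions.

\begin{proposition}\label{prop:rigid}
Let $\delta\le\lambda\le\mu$ be regular cardinals such that $\mu$ is $\lambda$-strongly compact, and let $B\in\cK$ be subinitial. Every map $w\colon W\to B$ with $W\in\cP^\lambda$ has a factorization $W\to W'\to B$ with $W'\in\cP^\mu$ for which the pointed map
\[
\map(W',B)\longrightarrow\map(W,B)
\]
is trivial on $\pi_0$ and on $\pi_1$. Here the base points are the given maps to $B$.
\end{proposition}
\begin{proof}
Using \cite[Proposition 5.3.1.18]{HTT}, write $B$ as the colimit of a diagram $(B_s)_{s\in S}$ of $\mu$-compact presheaves under $W$, indexed by a $\mu$-directed poset. Let $\cU$ be a $\lambda$-complete ultrafilter on $S$ containing all tails, and put $C=B^S/\cU$. Then $C\in\cK$, and $\map(B,C)$ contains the diagonal, so it is contractible.

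The maps $B_t\to\prod_{s\ge t}B_s$ are natural in $t$; they form the unit of right Kan extension from the underlying set of $S$. Passing to colimits gives a map
\[
\eta\colon B\longrightarrow\prod\nolimits_\cU B_s
\]
whose restriction to $W$ is induced by the maps $W\to B_s$. Taking the ultraproduct of a family of maps $B_s\to B$ and precomposing with $\eta$ defines the first arrow in
\[
\prod_{s\in S}\map(B_s,B)\longrightarrow\map(B,C)\xrightarrow{\ w^*\ }\map(W,C)\simeq\map(W,B)^S/\cU.
\]
The last equivalence holds because $W$ is $\lambda$-compact. The composite is induced by the restriction maps $\map(B_s,B)\to\map(W,B)$. It factors through a contractible anima, so it is trivial on $\pi_0$ and $\pi_1$.

Suppose that no $B_s$ can serve as $W'$. Then there are $i\in\{0,1\}$ and $U\in\cU$ such that, for each $s\in U$, some element of $\pi_i\map(B_s,B)$ has nontrivial image in $\pi_i\map(W,B)$. Take these elements for $s\in U$ and base points for $s\notin U$. The resulting family has nontrivial image in $(\pi_i\map(W,B))^S/\cU$, which is a contradiction.
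\end{proof}

\begin{proposition}\label{prop:upper}
Suppose that there is a proper class of almost strongly compact cardinals. Then $\cK$ has only a set of subinitial objects up to equivalence.
\end{proposition}
\begin{proof}
Choose regular cardinals $\mu_1$ and $\mu_2$ such that $\mu_1$ is $\delta$-strongly compact and $\mu_2$ is $\mu_1$-strongly compact. Let $\nu$ bound the number of equivalence classes of objects of $(\cP^{\mu_2})_{W/}$ for all $W\in\cP^{\mu_1}$. Let $B\in\cK$ be subinitial. We show that all homotopy sets of all values $B(d)$ have at most $\nu$ elements. This suffices, since there is only a set of such presheaves up to equivalence.

First, we claim that
\begin{equation}\label{eq:count}
|\pi_0\map(W,B)|\le\nu\qquad\text{for all }W\in\cP^{\mu_1}.
\end{equation}
For each $w\colon W\to B$, Proposition \ref{prop:rigid} provides a factorization through some $W'_w\in\cP^{\mu_2}$ such that every map $W'_w\to B$ restricts to $w$ up to homotopy. If $W'_v\simeq W'_w$ under $W$, then $v$ extends over $W'_w$, and hence $v\simeq w$. This proves \eqref{eq:count}. Taking $W=y(d)$ bounds $\pi_0B(d)$.

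Now fix a base point $b\colon y(d)\to B$ and an integer $n\ge1$. By Proposition \ref{prop:rigid}, $b$ factors through a map $w_1\colon W_1\to B$ with $W_1\in\cP^{\mu_1}$ for which
\begin{equation}\label{eq:trivial}
\pi_1(\map(W_1,B),w_1)\longrightarrow\pi_1(B(d),b)
\end{equation}
is trivial. Consider the $\mu_1$-compact presheaf $W=W_1\amalg_{y(d)}(S^n\times y(d))$. The restriction map $\map(W,B)\to\map(W_1,B)$ is pulled back from the evaluation map $B(d)^{S^n}\to B(d)$. Its fiber over $w_1$ therefore has set of components $\pi_n(B(d),b)$. The fundamental group of the base acts on this set through \eqref{eq:trivial}, hence trivially. So $\pi_n(B(d),b)$ injects into $\pi_0\map(W,B)$, and \eqref{eq:count} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Statements (1)--(5) of Theorem \ref{C} are equivalent.
\end{theorem}
\begin{proof}
If $\cK$ is accessible, then so is each $\cK_{A/}$ \cite[Corollary 5.4.5.16]{HTT}. Thus Proposition \ref{prop:upper} gives (1) $\Rightarrow$ (2). The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are specializations, and (1) $\Rightarrow$ (5) is Proposition \ref{prop:slender}.

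It remains to deduce (1) from each of (4) and (5). Let $K$ be an infinite field. Statement (4) implies condition (a) of Theorem \ref{thm:local}, by Lemma \ref{lem:accessible}. Statement (5) implies condition (b), because $K$ receives more than one map from $K[t]$ and so is not $(-1)$-truncated in $\CAlg(K)$. In either case there is a $|K|^+$-strongly compact cardinal. Since $K$ can be arbitrarily large, (1) follows from Observation \ref{obs:class}.
\end{proof}

\begin{remark}
Large cardinals enter only because pushouts are missing. If an accessible $\infty$-category $\cK$ has pushouts, then the epimorphisms out of $A$ are the objects of $\cK_{A/}$ whose fold map $B\amalg_AB\to B$ is an equivalence. They form an accessible $\infty$-category \cite[Proposition 5.4.6.6]{HTT} which is a poset. Such a poset is small, since each element is a join of elements from a fixed set. So the second theorem of Gabriel and Ulmer holds for presentable $\infty$-categories in ZFC.
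\end{remark}

\end{document}
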